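\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}{\mathsf{a}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\cpt}{\mathsf{c}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\mat}{Mat}

\title[A direct proof of well-posedness on tent spaces]{A direct proof of well-posedness and maximal regularity for parabolic equations on weighted tent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auscher and Hou on existence, uniqueness, and maximal regularity in weighted tent spaces for $\partial_t u-\Div A\nabla u=f$, where $A=A(x)$ is bounded, measurable, complex, and elliptic. The whole range of exponents is covered. One pointwise inequality for the homogeneous equation gives both existence and uniqueness. Maximal regularity comes from a Caccioppoli inequality for the Fourier transform in time. The deepest tool from harmonic analysis is the Fefferman--Stein maximal inequality.
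\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper gives a short and self-contained proof of the following theorem of Auscher and Hou \cite[Theorem 1.1]{AH}.

\begin{theorem}
\label{thm:main}
Suppose that $A\in L^\infty(\R^n;\mat_n(\C))$ is uniformly elliptic, that $\beta>-1/2$, and that $p_L(\beta)<p\le\infty$. Given $f\in T^p_\beta$, the equation
\begin{equation}
\label{e:eq}
\partial_t u-\Div(A\nabla u)=f
\end{equation}
has exactly one weak solution $u$ on $(0,\infty)\times\R^n$ that lies in $T^p_{\beta+1}$. For this solution,
\[
\|u\|_{T^p_{\beta+1}}+\|\nabla u\|_{T^p_{\beta+1/2}}+\|\partial_t u\|_{T^p_\beta}+\|\Div(A\nabla u)\|_{T^p_\beta}\lesssim\|f\|_{T^p_\beta}.
\]
\end{theorem}

Tent spaces are defined in Section \ref{ssec:tent}, and ellipticity and weak solutions in Section \ref{ssec:basic}. With $L:=-\Div(A\nabla)$, the critical exponent is given by
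\begin{equation}
\label{e:pL}
\frac1{p_L(\beta)}=\frac1{p_-(L)}+\frac{2\beta+1}{n}.
\end{equation}
Here $p_-(L)\in[1,2)$ is the lower endpoint of the interval of exponents $q$ for which $(e^{-tL})_{t>0}$ is uniformly bounded on $L^q(\R^n)$, see \cite{A}. In particular, $p$ may be less than $1$.

The proof in \cite{AH} has two separate parts. The estimates come from a theory of singular integral operators on tent spaces, which continues \cite{AMP12,AKMP}. It is applied in turn to the Duhamel operator
\[
\cL_1(f)(t):=\int_0^t e^{-(t-s)L}f(s)\,ds,
\]
to $\nabla\cL_1$, and to $L\cL_1$. This theory uses $L^q$--$L^2$ off-diagonal estimates, atomic decomposition, weighted extrapolation, Stein interpolation, and duality. Uniqueness comes from the homotopy identity of \cite{AMP19} and a study of the solution near $t=0$. Hou \cite{Hou} follows the same plan for time-dependent coefficients.

Recently, Auscher, Hou, Lorist, and Ros\'en \cite{AHLR} obtained a more general boundedness theorem on tent spaces, by dominating bilinear forms with operators of Hardy type. It needs neither atoms nor kernels. To reach Theorem \ref{thm:main} by that route, one proves the domination and the bounds for the model operators, checks local boundedness and off-diagonal decay for the three operators above, and then treats uniqueness.

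We work with the equation itself and use none of this machinery. Write $\av_t(g)(x)$ for the $L^2$ average of $g$ on $B(x,\sqrt t)$, and $\cM$ for the Hardy--Littlewood maximal operator. The proof rests on two observations.

The first is that solutions of the homogeneous equation satisfy
\begin{equation}
\label{e:intro}
\av_t(u(t))\lesssim\Big(\frac ts\Big)^{\gamma}\,\cM\big(\av_s(u(s))^r\big)^{1/r},\qquad 0<s<t,
\end{equation}
at every point of $\R^n$. The hypothesis $p>p_L(\beta)$ allows us to take $r<\min\{p,2\}$ and $\gamma<\beta+\frac12$. Inserting \eqref{e:intro} into Duhamel's formula, we bound $\cL_1$ by the inequalities of Hardy and Fefferman--Stein. Read as a lower bound for $u(s)$, the same inequality shows that a non-zero solution of the homogeneous equation is too large near $s=0$ to lie in $T^p_{\beta+1}$, which is uniqueness. All finite $p$ are treated at once. For $p=\infty$, the energy inequality takes the place of \eqref{e:intro}.

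The second is that maximal regularity is an interior property. For all $\beta\in\R$ and $0<p\le\infty$, any solution in $T^p_{\beta+1}$ with source in $T^p_\beta$ has its derivatives in the expected spaces (Theorem \ref{thm:reg}). Hence only $\cL_1$ has to be estimated, and no singular integral appears.

Several ingredients are borrowed. Weighted energy estimates go back to Gaffney \cite{G} and Davies \cite{D}, the use of Plancherel's theorem in time to de Simon \cite{dS}, and the argument for \eqref{e:nash} to Nash \cite{N}. Lemma \ref{lem:max} adapts the maximal estimate that Frazier and Jawerth \cite{FJ} use for almost diagonal matrices; see Haardt \cite{H} for the analogy between tent spaces and Triebel--Lizorkin spaces. The closest precedent for \eqref{e:intro} is in \cite[Section 3.3]{AH}, where the part $s<t/2$ of the operators is bounded pointwise in terms of $\cM(|f(s)|^q)^{1/q}$. That bound is used for $p>q>p_-(L)$. We average at scale $\sqrt s$ \emph{before} applying $\cM$, which lets $r$ go below $p_-(L)$, and below $1$. Hardy operators, and the principle that local bounds suffice near the diagonal, are also central in \cite{AHLR}.

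\subsection*{Organization}
Section \ref{sec:tent} relates tent spaces to maximal functions and weighted $L^2$ norms. Section \ref{sec:weak} contains three estimates for weak solutions, the last of which is \eqref{e:intro}. Section \ref{sec:cauchy} splits Theorem \ref{thm:main} into three statements and proves existence and uniqueness. Maximal regularity is proved in Section \ref{sec:mr}.

\subsection*{Notation}
We set $\R^{1+n}_+:=(0,\infty)\times\R^n$, and in exponents $[r,q]$ stands for $\frac1r-\frac1q$. The norm of $L^q(\R^n)$ is $\|\cdot\|_q$, and $f(t)$ means $f(t,\cdot)$. The subscript $\cpt$ indicates compact support. Constants implied by $\lesssim$ and $\eqsim$ may depend on $n$, $A$, and the fixed exponents. Any further dependence is shown by a subscript.

\section{Tent spaces and maximal functions}
\label{sec:tent}

\subsection{Definitions and classical inequalities}
\label{ssec:tent}

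For a measurable function $g$ on $\R^n$ and $t>0$, put
\[
\av_t(g)(x):=\Big(\fint_{B(x,\sqrt t)}|g|^2\Big)^{1/2}.
\]
For $\beta\in\R$, the weighted parabolic versions $T^p_\beta$ of the tent spaces of \cite{CMS} are defined by the (quasi-)norms
\begin{align}
\|f\|_{T^p_\beta}&:=\Big\|\Big(\int_0^\infty t^{-2\beta}\,\av_t(f(t))^2\,dt\Big)^{1/2}\Big\|_p,\qquad 0<p<\infty,
\label{e:Tp}\\
\|f\|_{T^\infty_\beta}&:=\sup_{T>0,\ x\in\R^n}\Big(\int_0^T t^{-2\beta}\,\av_T(f(t))(x)^2\,dt\Big)^{1/2}.
\label{e:Tinf}
\end{align}
We need nothing about these spaces beyond their definition.

The \emph{Fefferman--Stein inequality} \cite{FS} says that, for $1<a,b<\infty$ and measurable $F\ge0$ on $\R^{1+n}_+$,
\begin{equation}
\label{e:FS}
\Big\|\Big(\int_0^\infty\cM(F(t))^b\,dt\Big)^{1/b}\Big\|_a\lesssim\Big\|\Big(\int_0^\infty F(t)^b\,dt\Big)^{1/b}\Big\|_a.
\end{equation}
It is usually stated for sums. To pass to integrals, average $F$ over the dyadic time intervals of length $2^{-k}$, which does not increase the right-hand side, and let $k\to\infty$ using Lebesgue differentiation and Fatou's lemma.

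\emph{Hardy's inequality} says that, for $\gamma<\beta+\frac12$ and measurable $F\ge0$ on $(0,\infty)$,
\begin{equation}
\label{e:Hardy}
\int_0^\infty t^{-2\beta-2}\Big(\int_0^t\Big(\frac ts\Big)^\gamma F(s)\,ds\Big)^2dt\lesssim\int_0^\infty s^{-2\beta}F(s)^2\,ds.
\end{equation}
It follows from the substitution $s=\lambda t$ and Minkowski's inequality, since $\int_0^1\lambda^{\beta-\gamma-1/2}\,d\lambda<\infty$.

\subsection{Maximal estimates}
\label{ssec:max}

Fix $0<r<2$ and $m>n/r$; their values will be chosen later. Define a maximal function and a family of weights by
\[
\av_t^*(g):=\cM\big(\av_t(g)^r\big)^{1/r},\qquad
w_{t,x}(y):=t^{-n/4}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-m}.
\]
It is immediate that
\begin{equation}
\label{e:w}
|\nabla w_{t,x}|\le m\,t^{-1/2}w_{t,x},\qquad \av_t(g)(x)\lesssim\|w_{t,x}g\|_2,
\end{equation}
and that
\begin{equation}
\label{e:wcomp}
w_{t,x}\eqsim w_{t',x'}\quad\text{if } t\eqsim t' \text{ and } |x-x'|\lesssim\sqrt t.
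\end{equation}
Let $X$ be the Hilbert space with norm $\|w_{1,0}\,g\|_2$. Each $w_{t,x}$ defines an equivalent norm on $X$, and $L^2(\R^n)\subset X\subset L^2_{\loc}(\R^n)$ continuously.

\begin{lemma}
\label{lem:max}
Let $0<s\le t$, $K\ge1$, $x\in\R^n$, and $B:=B(x,K\sqrt t)$. For $r\le q\le2$ and measurable $g$,
\begin{align}
t^{-\frac n{2q}}\|\I_Bg\|_q&\lesssim K^{\frac nr}\,(t/s)^{\frac n2[r,q]}\,\av_s^*(g)(x),
\label{e:near}\\
\|w_{t,x}\I_{B^c}\,g\|_2&\lesssim K^{\frac nr-m}\,(t/s)^{\frac n2[r,2]}\,\av_s^*(g)(x),
\label{e:far}\\
\|w_{s,x}\,g\|_2&\lesssim\av_s^*(g)(x).
\label{e:same}
\end{align}
\end{lemma}

\begin{proof}
Tile $\R^n$ by cubes $Q$ of diameter $\sqrt s/2$. If $y\in Q$, then $Q\subset B(y,\sqrt s)$, so H\"older's inequality gives $\|\I_Qg\|_q\lesssim|Q|^{1/q}\av_s(g)(y)$. Raise this to the power $r$ and average over $y\in Q$. The cubes that meet $B$ lie in $2B$, and $r\le q$, so
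\[
\|\I_Bg\|_q^r\le\sum_{Q\cap B\ne\varnothing}\|\I_Qg\|_q^r
\lesssim s^{\frac n2(\frac rq-1)}\int_{2B}\av_s(g)^r
\lesssim s^{\frac n2(\frac rq-1)}(K\sqrt t)^n\,\av_s^*(g)(x)^r.
\]
This is \eqref{e:near}.

For $j\ge0$, we have $w_{t,x}\le t^{-n/4}(2^jK)^{-m}$ on $2^{j+1}B\setminus2^jB$. Apply \eqref{e:near} with $q=2$ to $2^{j+1}B$ and sum over $j$. Since $m>n/r$, we get \eqref{e:far}. Finally, \eqref{e:same} follows by adding \eqref{e:near} and \eqref{e:far} with $q=2$, $K=1$, and $t=s$.
\end{proof}

\begin{lemma}
\label{lem:tent}
Let $\beta\in\R$, $r<p\le\infty$, and $f\in T^p_\beta$. If $p<\infty$, then
\begin{equation}
\label{e:maxTp}
\Big\|\Big(\int_0^\infty t^{-2\beta}\,\av_t^*(f(t))^2\,dt\Big)^{1/2}\Big\|_p\lesssim\|f\|_{T^p_\beta}.
\end{equation}
If $p=\infty$, then for all $T>0$ and $x\in\R^n$,
\begin{equation}
\label{e:maxTinf}
\int_0^Tt^{-2\beta}\,\|w_{T,x}f(t)\|_2^2\,dt\lesssim\|f\|_{T^\infty_\beta}^2.
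\end{equation}
In both cases, for each compact interval $I\subset(0,\infty)$,
\begin{equation}
\label{e:embed}
\|f\|_{L^2(I;X)}\lesssim_I\|f\|_{T^p_\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{e:maxTp} is \eqref{e:FS} for $F(t)=(t^{-\beta}\av_t(f(t)))^r$, $a=p/r$, and $b=2/r$.

For \eqref{e:maxTinf}, tile $\R^n$ by cubes $Q$ of diameter $\sqrt T$. Each of them satisfies $\int_0^T\!\int_Q|t^{-\beta}f|^2\lesssim T^{n/2}\|f\|_{T^\infty_\beta}^2$, and $\sum_Q\sup_Qw_{T,x}^2\lesssim T^{-n/2}$ because $2m>n$.

If $p=\infty$, then \eqref{e:embed} follows from \eqref{e:maxTinf}. If $p<\infty$, it follows from \eqref{e:maxTp}, because \eqref{e:wcomp} and \eqref{e:same} give $\|f(t)\|_X\lesssim_I\av_t^*(f(t))(x)$ for all $t\in I$ and $|x|<1$.
\end{proof}

\section{Estimates for weak solutions}
\label{sec:weak}

\subsection{Basic facts}
\label{ssec:basic}

Uniform ellipticity means that, for some $\Lambda_0,\Lambda_1>0$,
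\[
\re\big(A(x)\zeta\cdot\overline\zeta\big)\ge\Lambda_0|\zeta|^2,\qquad|A(x)\zeta|\le\Lambda_1|\zeta|
\]
for a.e.\ $x$ and all $\zeta\in\C^n$. Let $J\subset(0,\infty)$ be an open interval and $f\in L^2_{\loc}(J\times\R^n)$. A \emph{weak solution on $J$ with source $f$} is a function $u\in L^2_{\loc}(J;H^1_{\loc}(\R^n))$ such that
\begin{equation}
\label{e:weak}
-\iint u\,\overline{\partial_t\phi}+\iint A\nabla u\cdot\overline{\nabla\phi}=\iint f\,\overline\phi,\qquad\phi\in C^\infty_{\cpt}(J\times\R^n).
\end{equation}
It is \emph{global} if $J=(0,\infty)$.

We take for granted the classical $L^2$ theory \cite{K,L}. The operator $-L$, with domain $\{g\in H^1:\Div(A\nabla g)\in L^2\}$, generates an analytic contraction semigroup on $L^2(\R^n)$. If $g\in L^2(\R^n)$ and $f\in L^2_{\cpt}(\R^{1+n}_+)$, then $e^{-tL}g+\cL_1(f)(t)$ belongs to $C([0,\infty);L^2(\R^n))$ and is a global weak solution with source $f$.

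The number $p_-(L)$ enters only through the following well-known bound (see \cite{A}): if $p_-(L)<q<2$, then
\begin{equation}
\label{e:nash}
\|e^{-tL}g\|_2\lesssim t^{-\frac n2[q,2]}\|g\|_q,\qquad g\in L^2\cap L^q,\quad t>0.
\end{equation}
Here is Nash's argument for it. Let $\nu:=n[q,2]$, $\|g\|_q=1$, $h:=e^{-tL}g$, and $y(t):=\|h\|_2^2$. By the definition of $p_-(L)$, we have $\|h\|_q\lesssim1$. The Gagliardo--Nirenberg inequality $\|h\|_2^{1+1/\nu}\lesssim\|\nabla h\|_2\|h\|_q^{1/\nu}$ then gives
\[
y'\le-2\Lambda_0\|\nabla h\|_2^2\le-c\,y^{1+1/\nu}.
\]
Thus $(y^{-1/\nu})'\ge c/\nu$ as long as $y>0$, and $y(t)\lesssim t^{-\nu}$.

\subsection{Main results}
\label{ssec:weakresults}

We keep the notation of Section \ref{ssec:max}. The three statements below are proved in Section \ref{ssec:weakproofs}. The first is a Caccioppoli inequality that also controls the time derivative.

\begin{lemma}[Interior estimate]
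\label{lem:interior}
Let $u$ be a weak solution on $J$ with source $f$, and assume that $u,f\in L^2_{\loc}(J;X)$. Let $\theta\in C^\infty_{\cpt}(J)$ be real, $0<\tau\le T$, $x\in\R^n$, and $w:=w_{T,x}$. Then, with all norms taken in $L^2(J\times\R^n)$,
\begin{equation}
\label{e:interior}
\tau\|\theta w\,\partial_tu\|+\tau^{1/2}\|\theta w\nabla u\|\lesssim\|\theta wu\|+\tau\|\theta'wu\|+\tau\|\theta wf\|.
\end{equation}
In particular, $u\in H^1_{\loc}(J;X)$, so $u$ has a representative in $C(J;X)$.
\end{lemma}

For $s>0$, a \emph{free solution from time $s$} is a function $u\in C([s,\infty);X)$ that is a weak solution on $(s,\infty)$ with source $0$. An example is $t\mapsto e^{-(t-s)L}g$ with $g\in L^2(\R^n)$.

\begin{lemma}[Energy estimate]
\label{lem:energy}
If $u$ is a free solution from time $s$, then for all $T>0$ and $x\in\R^n$,
\[
\|w_{T,x}u(t)\|_2\lesssim\|w_{T,x}u(s)\|_2,\qquad s\le t\le s+T.
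\]
\end{lemma}

\begin{prop}[Pointwise estimate]
\label{prop:key}
Let $p_-(L)<q<2$, $0<r\le q$, and $\varepsilon>0$. Take
\begin{equation}
\label{e:param}
\gamma:=\frac n2[r,q]+\frac{n\varepsilon}r,\qquad m:=\frac nr+\frac n{2\varepsilon}[r,2].
\end{equation}
If $u$ is a free solution from time $s$, then for all $t>s$ and $x\in\R^n$,
\begin{equation}
\label{e:key}
\av_t(u(t))(x)\lesssim(t/s)^\gamma\,\av_s^*(u(s))(x).
\end{equation}
\end{prop}

\subsection{Proofs}
\label{ssec:weakproofs}

In both lemmas, we truncate $w=w_{T,x}$ by setting $\eta:=\max\{w-\delta,0\}$ for $\delta>0$. This function is Lipschitz with compact support, increases to $w$ as $\delta\downarrow0$, and satisfies $|\nabla\eta|\le mT^{-1/2}w$.

\begin{proof}[Proof of Lemma \ref{lem:interior}]
For $\xi\in\R$, consider the Fourier transforms in time
\[
V:=\int e^{-it\xi}\,\theta u\,dt\in X\cap H^1_{\loc}(\R^n),\qquad
G:=\int e^{-it\xi}(\theta f+\theta'u)\,dt\in X.
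\]
Taking $\phi(t,y)=\theta(t)e^{it\xi}\psi(y)$ in \eqref{e:weak} gives
\[
i\xi\int V\overline\psi+\int A\nabla V\cdot\overline{\nabla\psi}=\int G\overline\psi
\]
for $\psi\in C^\infty_{\cpt}(\R^n)$, and hence for $\psi\in H^1_{\cpt}(\R^n)$. With $\psi=\eta^2V$, this reads
\[
i\xi\|\eta V\|_2^2+\int\eta^2A\nabla V\cdot\overline{\nabla V}
=\int\eta^2G\overline V-2\int\eta\overline V\,A\nabla V\cdot\nabla\eta=:E.
\]
The real part gives $\Lambda_0\|\eta\nabla V\|_2^2\le|E|$, and the imaginary part gives $|\xi|\,\|\eta V\|_2^2\le|E|+\Lambda_1\|\eta\nabla V\|_2^2$. Therefore
\[
|\xi|\,\|\eta V\|_2^2+\|\eta\nabla V\|_2^2\lesssim|E|\lesssim\|\eta G\|_2\|\eta V\|_2+\|\eta\nabla V\|_2\|V\nabla\eta\|_2.
\]
Absorb the finite quantity $\|\eta\nabla V\|_2$ by Young's inequality, use $|\nabla\eta|\le m\tau^{-1/2}w$, and let $\delta\to0$. We obtain
\[
\tau|\xi|\,\|wV\|_2^2+\tau\|w\nabla V\|_2^2\lesssim\big(\|wV\|_2+\tau\|wG\|_2\big)\|wV\|_2,
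\]
and consequently
\[
\tau|\xi|\,\|wV\|_2+\tau^{1/2}\|w\nabla V\|_2\lesssim\|wV\|_2+\tau\|wG\|_2.
\]
Take $L^2$ norms in $\xi$. By Plancherel's theorem, $w\,\partial_t(\theta u)$ and $\theta w\nabla u$ are square integrable, and \eqref{e:interior} holds with $\partial_t(\theta u)$ in place of $\theta\,\partial_tu$. These two differ by $\theta'u$, which is controlled by the right-hand side of \eqref{e:interior}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
By Lemma \ref{lem:interior}, $u\in H^1_{\loc}((s,\infty);X)$. Hence, for a.e.\ $t>s$, the identity $\partial_tu(t)=\Div(A\nabla u(t))$ can be tested against any function in $H^1_{\cpt}(\R^n)$. Testing against $\eta^2u(t)$ gives
\[
\re\int\eta^2\,\overline u\,\partial_tu
\le-\Lambda_0\|\eta\nabla u\|_2^2+2\Lambda_1\|\eta\nabla u\|_2\|u\nabla\eta\|_2
\le\frac{\Lambda_1^2m^2}{\Lambda_0T}\|wu\|_2^2.
\]
Letting $\delta\to0$, we get $\frac d{dt}\|wu\|_2^2\le CT^{-1}\|wu\|_2^2$. The claim follows from Gronwall's lemma and the continuity of $u$ at $s$.
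\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $t$ and $x$, and put $g:=u(s)$. If $t\le2s$, then \eqref{e:w}, \eqref{e:wcomp}, Lemma \ref{lem:energy}, and \eqref{e:same} give
\[
\av_t(u(t))(x)\lesssim\|w_{s,x}u(t)\|_2\lesssim\|w_{s,x}g\|_2\lesssim\av_s^*(g)(x).
\]

Assume now that $t>2s$. We cut $g$ at a radius slightly larger than $\sqrt t$. Let $K:=(t/s)^\varepsilon$ and $B:=B(x,K\sqrt t)$. As $\I_Bg\in L^2\cap L^q$, we may define
\[
u_1(\sigma):=e^{-(\sigma-s)L}(\I_Bg),\qquad u_2(\sigma):=u(\sigma)-u_1(\sigma),\qquad\sigma\ge s.
\]
Since $t-s\eqsim t$, estimates \eqref{e:nash} and \eqref{e:near} yield
\[
\av_t(u_1(t))(x)\lesssim t^{-\frac n4}\|u_1(t)\|_2\lesssim t^{-\frac n{2q}}\|\I_Bg\|_q\lesssim(t/s)^\gamma\,\av_s^*(g)(x).
\]
The function $u_2$ is a free solution from time $s$ with $u_2(s)=\I_{B^c}\,g$. By \eqref{e:w}, Lemma \ref{lem:energy} with $T=t$, and \eqref{e:far},
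\[
\av_t(u_2(t))(x)\lesssim\|w_{t,x}\I_{B^c}\,g\|_2\lesssim K^{\frac nr-m}(t/s)^{\frac n2[r,2]}\,\av_s^*(g)(x)=\av_s^*(g)(x),
\]
where the equality is due to the choice of $m$. Adding the two bounds proves \eqref{e:key}.
\end{proof}

\section{Inhomogeneous Cauchy problems}
\label{sec:cauchy}

\subsection{Main results}
\label{ssec:cauchyresults}

Theorem \ref{thm:main} is the combination of the next three statements.

\begin{theorem}[Existence]
\label{thm:exist}
Assume $\beta>-1/2$ and $p_L(\beta)<p\le\infty$. Every $f\in T^p_\beta$ is the source of a global weak solution $u$ with $\|u\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}$.
\end{theorem}

\begin{theorem}[Uniqueness]
\label{thm:unique}
Assume $\beta>-1/2$ and $p_L(\beta)<p\le\infty$. A global weak solution $u\in T^p_{\beta+1}$ with source $0$ is zero.
\end{theorem}

\begin{theorem}[Maximal regularity]
\label{thm:reg}
Let $\beta\in\R$ and $0<p\le\infty$ be arbitrary. If $u\in T^p_{\beta+1}$ is a global weak solution with source $f\in T^p_\beta$, then
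\[
\|\nabla u\|_{T^p_{\beta+1/2}}+\|\partial_tu\|_{T^p_\beta}+\|\Div(A\nabla u)\|_{T^p_\beta}\lesssim\|u\|_{T^p_{\beta+1}}+\|f\|_{T^p_\beta}.
\]
\end{theorem}

We prove the first two here and the third in Section \ref{sec:mr}. For the rest of this section, fix $\beta>-1/2$ and $p_L(\beta)<p\le\infty$. Since $p_L(\beta)<p_-(L)$, we can choose $r$ with
\[
p_L(\beta)<r<\min\{p,p_-(L)\}.
\]
By \eqref{e:pL}, $\frac n2[r,p_-(L)]<\beta+\frac12$. Choose $q\in(p_-(L),2)$ close to $p_-(L)$ and $\varepsilon>0$ small, and define $\gamma$ and $m$ by \eqref{e:param}, so that
\begin{equation}
\label{e:gamma}
0<\gamma<\beta+\tfrac12.
\end{equation}
All results of Sections \ref{sec:tent} and \ref{sec:weak} apply with these values.

\subsection{\textit{A priori} estimate}

\begin{prop}
\label{prop:apriori}
If $f\in L^2_{\cpt}(\R^{1+n}_+)$, then $\|\cL_1(f)\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}$.
\end{prop}

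\begin{proof}
Put $u:=\cL_1(f)$, and recall that $t\mapsto e^{-(t-s)L}f(s)$ is a free solution from time $s$ for a.e.\ $s$.

\medskip\noindent\emph{Case 1: $p<\infty$.}
By Minkowski's inequality and \eqref{e:key},
\[
\av_t(u(t))(x)\lesssim\int_0^t(t/s)^\gamma\,\av_s^*(f(s))(x)\,ds.
\]
In view of \eqref{e:gamma}, Hardy's inequality \eqref{e:Hardy} gives, for every $x$,
\[
\int_0^\infty t^{-2\beta-2}\,\av_t(u(t))(x)^2\,dt\lesssim\int_0^\infty s^{-2\beta}\,\av_s^*(f(s))(x)^2\,ds.
\]
Take square roots and $L^p$ norms, and apply \eqref{e:maxTp}.

\medskip\noindent\emph{Case 2: $p=\infty$.}
Fix $T$ and $x$. By \eqref{e:w} and Lemma \ref{lem:energy},
\[
\av_T(u(t))(x)\lesssim\int_0^t\|w_{T,x}f(s)\|_2\,ds,\qquad0<t<T.
\]
Apply \eqref{e:Hardy}, with $0$ in place of $\gamma$, to $F(s)=\I_{(0,T)}(s)\|w_{T,x}f(s)\|_2$, and then use \eqref{e:maxTinf}.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
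Let $f_j:=\I_{(1/j,j)\times B(0,j)}f$, which lies in $L^2_{\cpt}(\R^{1+n}_+)$ by \eqref{e:embed}. Then $u_j:=\cL_1(f_j)$ is a global weak solution with source $f_j$, and Proposition \ref{prop:apriori} gives $\|u_j\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}$.

By \eqref{e:embed} and Lemma \ref{lem:interior}, the sequences $(u_j)$ and $(\nabla u_j)$ are bounded in $L^2$ on every compact subset of $\R^{1+n}_+$. Along a subsequence, they converge weakly on all such sets to a function $u$ and its gradient. Passing to the limit in \eqref{e:weak} shows that $u$ is a global weak solution with source $f$.

The time integrals in \eqref{e:Tp} and \eqref{e:Tinf}, written for $u$, have the form $\iint|u|^2\omega$ with $\omega\ge0$ locally bounded on $\R^{1+n}_+$. Weak lower semicontinuity on compact sets and monotone convergence give $\iint|u|^2\omega\le\liminf_j\iint|u_j|^2\omega$. Using Fatou's lemma in $x$ if $p<\infty$, and taking the supremum if $p=\infty$, we obtain
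\[
\|u\|_{T^p_{\beta+1}}\le\liminf_j\|u_j\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}.\qedhere
\]
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By \eqref{e:embed} and Lemma \ref{lem:interior}, we may assume that $u\in C((0,\infty);X)$. Then $u$ is a free solution from every time $s>0$. Fix $t>0$.

\medskip\noindent\emph{Case 1: $p<\infty$.}
By \eqref{e:key}, we have $(s/t)^\gamma\av_t(u(t))\lesssim\av_s^*(u(s))$ for $0<s<t$. Hence
\[
\av_t(u(t))(x)^2\int_0^t(s/t)^{2\gamma}s^{-2\beta-2}\,ds\lesssim\int_0^\infty s^{-2\beta-2}\,\av_s^*(u(s))(x)^2\,ds.
\]
The right-hand side is finite for a.e.\ $x$ by \eqref{e:maxTp}, while the integral on the left diverges by \eqref{e:gamma}. So $\av_t(u(t))=0$ a.e., that is, $u(t)=0$.

\medskip\noindent\emph{Case 2: $p=\infty$.}
By Lemma \ref{lem:energy} and \eqref{e:maxTinf}, both with $T=t$,
\[
\|w_{t,0}u(t)\|_2^2\int_0^ts^{-2\beta-2}\,ds\lesssim\int_0^ts^{-2\beta-2}\|w_{t,0}u(s)\|_2^2\,ds<\infty.
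\]
The integral on the left diverges since $\beta>-1/2$, so again $u(t)=0$.
\end{proof}

\section{Maximal regularity on tent spaces}
\label{sec:mr}

It remains to sum the interior estimate over dyadic time intervals.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Choose any $0<r<\min\{p,2\}$ and $m>n/r$. By \eqref{e:embed}, Lemma \ref{lem:interior} applies on $J=(0,\infty)$. Put
\[
D:=t|\partial_tu|+t^{1/2}|\nabla u|,\qquad U:=|u|+t|f|.
\]
Multiplication by $t^\kappa$ is an isometry from $T^p_\alpha$ onto $T^p_{\alpha+\kappa}$, and $\Div(A\nabla u)=\partial_tu-f$. It is therefore enough to show that $\|D\|_{T^p_{\beta+1}}\lesssim\|U\|_{T^p_{\beta+1}}$.

Fix a real $\theta_0\in C^\infty_{\cpt}((\frac14,2))$ equal to $1$ on $(\frac12,1)$. For $0<\tau\le T$ and $x\in\R^n$, estimate \eqref{e:interior} with $\theta(t)=\theta_0(t/\tau)$ gives
\begin{equation}
\label{e:slab}
\int_{\tau/2}^\tau t^{-2\beta-2}\|w_{T,x}D(t)\|_2^2\,dt\lesssim\int_{\tau/4}^{2\tau}t^{-2\beta-2}\|w_{T,x}U(t)\|_2^2\,dt,
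\end{equation}
because $t\eqsim\tau$ in both integrals.

\medskip\noindent\emph{Case 1: $p<\infty$.}
Take $T=\tau=2^k$. By \eqref{e:wcomp}, we may replace $w_{T,x}$ by $w_{t,x}$ on both sides of \eqref{e:slab}. Sum over $k\in\Z$, and use \eqref{e:w} on the left and \eqref{e:same} on the right. This gives
\[
\int_0^\infty t^{-2\beta-2}\,\av_t(D(t))(x)^2\,dt\lesssim\int_0^\infty t^{-2\beta-2}\,\av_t^*(U(t))(x)^2\,dt,
\]
and \eqref{e:maxTp} yields the claim.

\medskip\noindent\emph{Case 2: $p=\infty$.}
Fix $T$ and $x$, and sum \eqref{e:slab} over $\tau=2^{-k}T$, $k\ge0$. By \eqref{e:w}, \eqref{e:wcomp}, and \eqref{e:maxTinf},
\[
\int_0^Tt^{-2\beta-2}\,\av_T(D(t))(x)^2\,dt\lesssim\int_0^{2T}t^{-2\beta-2}\|w_{2T,x}U(t)\|_2^2\,dt\lesssim\|U\|_{T^\infty_{\beta+1}}^2.
\]
Taking the supremum over $T$ and $x$ finishes the proof of Theorem \ref{thm:reg}, and with it that of Theorem \ref{thm:main}.
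\end{proof}

\section{Further remarks}
\label{sec:remarks}

(1) By uniqueness, the solution map $f\mapsto u$ of Theorem \ref{thm:main} is linear, and by Proposition \ref{prop:apriori} it agrees with $\cL_1$ on $L^2_{\cpt}(\R^{1+n}_+)$. Thus $\cL_1$, $\nabla\cL_1$, and $L\cL_1$ extend to bounded operators from $T^p_\beta$ to $T^p_{\beta+1}$, $T^p_{\beta+1/2}$, and $T^p_\beta$, respectively. These bounds are \cite[Proposition 1.2]{AH}. There they are the starting point, and here they are a consequence.

\medskip

(2) For $p=\infty$, each estimate over a ball of radius $\sqrt T$ uses the data only on balls of comparable radius. The proofs are therefore unchanged if the quantity under the supremum in \eqref{e:Tinf} is multiplied by $|B(x,\sqrt T)|^{-\sigma}$ for a fixed $\sigma\ge0$. This gives Theorem \ref{thm:main} for the spaces $T^\infty_{\beta,(\sigma)}$ considered in \cite[Section 6]{AH}.

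\medskip

(3) The exponent $m$ in \eqref{e:param} becomes large as $p$ approaches $p_L(\beta)$. This is harmless for \eqref{e:eq}, because the energy estimate holds for every $m$. Our argument does not recover the results of \cite{AKMP,AH,AHLR} on abstract operators with a limited order of decay.

\end{document}
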